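\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lopt}{L_{\mathrm{opt}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cost}{\operatorname{cost}}
\title{Sharp Latency Constants for Oblivious Reconfigurable Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oblivious reconfigurable network connects $N$ nodes by a periodic sequence of matchings and chooses its routes without seeing the traffic. The least maximum latency compatible with a guaranteed throughput $r$ has been known only up to a constant factor. We determine the leading constant whenever $1/r$ lies between $2k-\frac14$ and $2k+\frac13$ for an integer $k$, that is, on an interval around every cusp of the tradeoff curve. At the cusp $r=\frac1{2h}$ the optimal latency is $(2+o(1))(h!\,N)^{1/h}$ for a multiplicatively dense set of sizes $N$. This beats the Elementary Basis Scheme by a factor that tends to $e$. For every other rate our bounds are within a factor $(3/2)^{1/h}$ of each other, where $h=\lfloor\frac1{2r}\rfloor$, and we show that our formula is not exact at all rates. The upper bound comes from a shift-register schedule that asymptotically meets the counting bound on reachability, from every node and every starting time. The lower bound comes from a potential that compares the time at which a source can reach a node with the time at which that node must be left to reach a destination.
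\end{abstract}

\section{Introduction}

Fast circuit switches let a datacenter network cycle through a fixed sequence of matchings, so that a node with a single port has many neighbors over time~\cite{rotornet,sirius,shale}. Data can wait for a convenient link, which costs latency, or travel through other nodes, which costs throughput. Amir, Wilson, Shrivastav, Weatherspoon, Kleinberg and Agarwal~\cite{orn} formalized these systems as \emph{oblivious reconfigurable networks} (ORNs) and found the order of magnitude of the tradeoff. Write
\begin{equation}\label{eq:heps}
 \tfrac1{2r}=h+1-\eps,\qquad h\in\mathbb N,\quad 0<\eps\le1 .
\end{equation}
They proved that throughput $r$ requires maximum latency $\Omega\big(h(N^{1/(h+1)}+(\eps N)^{1/h})\big)$, and that this order is attained for infinitely many $N$. The best operating points are the cusps $r=\frac1{2h}$.

The constants in these bounds are far apart. At a cusp, the proof in~\cite{orn} gives the lower bound $(h!N/(4h+4))^{1/h}$, and the Elementary Basis Scheme (EBS) of that paper has latency about $2hN^{1/h}$. For $r=\frac14$ these are $0.41\sqrt N$ and $4\sqrt N$. Moreover, a constant factor in latency is raised to the power $h$ when one asks how many nodes a given latency budget can serve. That number was therefore known only up to a factor exponential in $1/r$. This leads to our question.
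\begin{quotation}
\noindent\emph{What is the leading constant in the optimal latency of an ORN, and which designs attain it?}
\end{quotation}

\subsection{Our Model and Results}

We use the model of~\cite{orn} unchanged; Section~\ref{sec:def} recalls it. Let $\Lopt(r,N)$ be the least maximum latency of an $N$-node design that guarantees throughput $r$. With $h$ and $\eps$ as in~\eqref{eq:heps}, put
\[
 C=4-2\eps,\qquad\text{so that}\qquad \tfrac1r=2(h-1)+C,\quad 2\le C<4 .
\]
For $0\le\lambda\le2$ let $P=\min\{1,\lambda^h\}$. For $x\in[0,P]$ let $\phi(x)$ be the length of the interval $\{y\in[0,P]:x^{1/h}+y^{1/h}>\lambda\}$. Define $\lambda(r)$ as the unique solution of
\begin{equation}\label{eq:lambda}
 \sigma(\lambda):=2P-\int_0^P\min\{1,C\phi(x)\}\,dx\;=\;2\eps .
\end{equation}

\begin{thm}\label{thm:main}
Fix $r\in(0,\frac12]$ and let $N\to\infty$.
\begin{enumerate}
\item $\Lopt(r,N)\le(\lambda(r)+o(1))\,(h!N)^{1/h}$. If $\eps<1$ this holds for all $N$. If $\eps=1$ it holds along an increasing sequence of sizes $N_i$ with $N_{i+1}/N_i\to1$.
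\item If $2k-\frac14\le\frac1r\le2k+\frac13$ for an integer $k$, then $\Lopt(r,N)\ge(\lambda(r)-o(1))\,(h!N)^{1/h}$.
\item For every $r$, $\Lopt(r,N)\ge\big((2/3)^{1/h}\lambda(r)-o(1)\big)\,(h!N)^{1/h}$.
\end{enumerate}
\end{thm}

At a cusp $\lambda(r)=2$, so the optimal latency is asymptotic to $2(h!N)^{1/h}$. Thus EBS is asymptotically optimal for $h=1$ and for no other $h$. Latency falls steeply as soon as the throughput drops below a cusp. For example, $\Lopt(r,N)\sim(2-\sqrt{2-4r})\,N$ for $\frac9{20}\le r<\frac12$.

For every $r$, the theorem determines the largest network that a large latency budget can serve to within a factor $\frac32+o(1)$. It also shows that odd values of $1/r$ play a role. If $\eps$ is fixed and $h\to\infty$, then $\lambda(r)$ tends to $2$ when $\eps>\frac12$ and to $1$ when $\eps\le\frac12$. So for large $h$ the optimal latency roughly halves as $1/r$ passes an odd integer.

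One would like part 2 to hold for every $r$. This is false, as we prove in Appendix~\ref{app}.

\begin{prop}\label{prop:fail}
If $3<\frac1r\le\frac72$, then $\limsup_N\Lopt(r,N)/N<\lambda(r)$.
\end{prop}

We do not determine the exact constant outside the intervals of part 2. Our results are asymptotic, and the designs approach their limiting latency only for very large $N$.

\subsection{Techniques}

A node can reach at most about $L^h/h!$ others with $h$ hops in $L$ timeslots. EBS reaches only $(L/h)^h$, because it confines each hop to its own part of the period. To meet the counting bound, almost every set of $h$ timeslots must lead to a different node, and this must hold for every starting time. We achieve this with a de Bruijn shift register~\cite{debruijn} whose symbols contain permutations. As a symbol moves through the register, it is multiplied by permutations that depend on the current time, in the manner of a permutation branching program~\cite{barrington}. When it leaves, it records the \emph{set} of times of the last $h$ hops in the node's address.

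As in Valiant load balancing (VLB)~\cite{vlb}, a route consists of two semi-paths joined at a random intermediate node, which we call the hub. As in~\cite{orn}, semi-paths have $h$ or $h+1$ hops. Those with $h+1$ hops take negligible time. Those with $h$ hops take time $x^{1/h}(h!N)^{1/h}$, where $x$ is uniform in $[0,1]$. We let the periods allotted to the two semi-paths overlap, and discard the hubs at which the second would start before the first has ended. Discarded hubs waste capacity only on the two hops next to the hub. Equation~\eqref{eq:lambda} balances this waste against the hops saved.

The lower bound assigns endpoint-dependent costs to edges, as does the dual solution of~\cite{orn}. That solution depends on hop distances. Ours also charges for conflicts between arrival and departure times, and it reduces the problem to finding a suitable function of three real variables.

\subsection{Related work}

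\textbf{Latency and throughput of ORNs:} The closest work is~\cite{orn}, from which we take the model, the counting argument, the use of duality, and the mixing of two semi-path lengths. Wilson et al.~\cite{alln} extend its designs to all large $N$ away from the cusps by leaving some nodes of a larger design unused; we use the same idea in Section~\ref{sec:alln}. Baral et al.~\cite{universal} construct schedules that are nearly optimal for many rates at once. Their ``VLB with leakage'' also discards flow on which two semi-paths fail to meet. Wilson et al.~\cite{breaking} obtain a better tradeoff when throughput need only hold with high probability. All of these latency bounds leave at least a constant factor undetermined.

\medskip\noindent
\textbf{Connection schedules:} RotorNet~\cite{rotornet} and Sirius~\cite{sirius} use round robins, and Shale~\cite{shale} builds on EBS. Mars~\cite{mars} emulates a static de Bruijn graph in order to limit buffer sizes. In our schedule the de Bruijn graph changes from phase to phase, which is what makes different sets of phases lead to different nodes.

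\section{Definitions}\label{sec:def}

\begin{dfn}
A \emph{connection schedule} is a periodic sequence $(\pi_t)_{t\in\Z}$ of permutations of $[N]$. Its \emph{virtual topology} has vertices $[N]\times\Z$, \emph{virtual edges} $(u,t)\to(u,t+1)$, and \emph{physical edges} $(u,t)\to(\pi_t(u),t+1)$. The \emph{latency} of a path is its number of edges. Its physical edges are its \emph{hops}.
\end{dfn}

\begin{dfn}
An \emph{ORN design} consists of a schedule and, for each $(a,b,t)$, a probability distribution on paths from $(a,t)$ to $\{b\}\times\Z$, periodic in $t$. Let $R_{a,b,t}(e)$ be the probability that this path contains $e$. The \emph{maximum latency} is the largest latency of a path of positive probability.
\end{dfn}

\begin{dfn}
A design \emph{guarantees throughput $r$} if $\sum_{t,a,b}D(t,a,b)R_{a,b,t}(e)\le1$ for every physical edge $e$ and every $D\ge0$ such that each matrix $D(t,\cdot,\cdot)$ has row and column sums at most $r$.
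\end{dfn}

As in~\cite{orn}, the demand may vary with $t$, and our lower bound uses this freedom. We write $z_+=\max\{z,0\}$ and $z_-=(-z)_+$.

\subsection{The function $\lambda(r)$}

Let $\omega(x)=P-\phi(x)=\min\{1,(\lambda-x^{1/h})^h\}$ and $w=\omega(P)=(\lambda-1)_+^h$. Then $\phi=0$ on $[0,w]$. On $[w,P]$ the function $\omega$ is a decreasing involution. It is convex there, since $\omega'(x)=-(\omega(x)/x)^{1-1/h}$. Comparing it with its chord gives
\begin{equation}\label{eq:chord}
 \phi(x)\ge x-w\qquad(0\le x\le P).
\end{equation}
For $\lambda\le1$ we have $\phi(Ps)=P\,U(s)$, where $U(s)=1-(1-s^{1/h})^h\in[0,1]$. Hence
\begin{equation}\label{eq:small}
 \sigma(\lambda)=P\int_0^1\big(2-\min\{1,CP\,U(s)\}\big)\,ds\in[P,2P]\qquad(\lambda\le1).
\end{equation}
For $\lambda\ge1$ we have $\sigma(\lambda)=1+\int_0^1(1-C\phi)_+$, so by~\eqref{eq:chord},
\begin{equation}\label{eq:large}
 1+w\le\sigma(\lambda)\le1+w+\tfrac1{2C}\qquad(\lambda\ge1).
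\end{equation}
Each function $P(2-\min\{1,CPU\})$ is strictly increasing in $P$. For $\lambda\ge1$, increasing $\lambda$ lowers $\phi$ and enlarges the interval on which it vanishes. So $\sigma$ increases strictly from $\sigma(0)=0$ to $\sigma(2)=2$. It is jointly continuous in $\lambda$ and $C$. Therefore $\lambda(r)$ is well defined and, for fixed $h$, continuous in $C$.

The limits as $h\to\infty$ stated after Theorem~\ref{thm:main} also follow. For $\eps\le\frac12$, \eqref{eq:small} gives $\eps\le\lambda(r)^h\le2\eps$. For fixed $\lambda\in[1,2)$ we have $\phi\to1$ pointwise on $(0,1]$, so $\sigma(\lambda)\to1$.

\section{Lower Bound}\label{sec:lower}

This section proves parts 2 and 3 of Theorem~\ref{thm:main}. Throughout it, $c=C/2=2-\eps$. The proof follows this outline.
\begin{enumerate}
\item Each node ranks the sources by how early they can reach it in $h$ hops, and the destinations by how late it can leave for them. Measure time in units of $(h!N)^{1/h}$, with deadline $\lambda$. By counting, a source of relative rank $x$ arrives no earlier than $x^{1/h}$. Likewise, a destination of relative rank $y$ requires a departure by time $\lambda-y^{1/h}$.
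\item For each source and destination we define a potential on the virtual topology that rises by $2(h-1)+C$ along a route. Near the endpoints it counts hops. Elsewhere it depends on the time and the two ranks.
\item We arrange that the rise across any physical edge averages at most $1+o(1)$ when either endpoint of the route is fixed and the other is random. These rises then form admissible demands, and they force $1/r\ge2(h-1)+C-o(1)$.
\end{enumerate}

\subsection{From Certificates to Lower Bounds}

\begin{dfn}
A \emph{$(\lambda,C)$-certificate} is a family of measurable functions $\Psi_\tau:[0,1]^2\to[-c,c]$, $0\le\tau\le\lambda$, that is nonincreasing in $\tau$, satisfies $\Psi_{\lambda-\tau}(y,x)=-\Psi_\tau(x,y)$, and has the following properties.
\begin{enumerate}
\item[(C1)] If $x\le\tau^h$, then $\int_0^1\Psi_\tau(x,y)\,dy\le1-c$.
\item[(C2)] $\E\big(\Psi_\tau(x',Y')-\Psi_\tau(x,Y)\big)_+\le1$ for all $\tau,x,x'$ and all jointly distributed $Y,Y'$ that are each uniform on $[0,1]$.
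\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:potential}
Suppose a $(\lambda,C)$-certificate exists. If a design has maximum latency $L\le\lambda(h!N)^{1/h}-2h$ and guarantees throughput $r'$, then $1/r'\ge2(h-1)+C-O(N^{-1/h})$.
\end{lem}

\begin{proof}
A path is determined by either of its ends together with the times of its hops. So at most $\sum_{j'\le j}\binom i{j'}\le\binom{i+j}j$ nodes can reach a given vertex, or be reached from it, with $j$ or fewer hops in $i$ timeslots. Put
\[
 \Delta=2(h-1)+C,\qquad \eta=\frac1N\binom{L+h-1}{h-1}=O(N^{-1/h}),\qquad\tau_i=\frac{i+h}{(h!N)^{1/h}} .
\]
Fix a starting time $t$ and measure time from it. Extend every route from $a$ to $b$ by virtual edges so that it ends at $(b,L)$. For a vertex $V=(u,i)$ with $0\le i\le L$, let $d_a(V)$ be the least number of hops from $(a,0)$ to $V$, and $d'_b(V)$ the least number from $V$ to $(b,L)$. Either may be infinite. Say that $V$ is \emph{near $a$} if $d_a(V)<h$, and \emph{near $b$} if $d'_b(V)<h$.

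\medskip\noindent\textbf{Ranks.}
For each node $u$, rank the sources from $1$ to $N$ by the first $i$ with $d_a(u,i)\le h$, earliest first. Rank the destinations by the last $i$ with $d'_b(u,i)\le h$, latest first. Nodes with no such $i$ come last, and ties are broken arbitrarily. Let $\zeta,\zeta'$ be independent and uniform on $[0,1]$, and put
\[
 x_u(a)=(\text{rank of $a$ at $u$}-\zeta)/N,\qquad y_u(b)=(\text{rank of $b$ at $u$}-\zeta')/N .
\]
For a uniformly random $b$, each $y_u(b)$ is uniform on $[0,1]$, and likewise for $x_u(a)$. Since $\binom{i+h}h\le(i+h)^h/h!$, the count above gives
\begin{equation}\label{eq:rank}
 d_a(u,i)\le h\ \Rightarrow\ x_u(a)\le\tau_i^h,\qquad d'_b(u,i)\le h\ \Rightarrow\ y_u(b)\le(\lambda-\tau_i)^h .
\end{equation}

\noindent\textbf{The potential.}
For $V=(u,i)$ define
\[
 \Phi_{a,b}(V)=\min\{d_a(V),h-1\}-\min\{d'_b(V),h-1\}+
 \begin{cases}
 -c&\text{if $V$ is near $a$ only,}\\
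 c&\text{if $V$ is near $b$ only,}\\
 0&\text{if $V$ is near both,}\\
 \Psi_{\tau_i}(x_u(a),y_u(b))&\text{otherwise.}
 \end{cases}
\]
Along a virtual edge $d_a$ cannot increase and $d'_b$ cannot decrease, so none of the three terms increases. For a physical edge $e$ from $V=(u,i)$ to $V'=(v,i+1)$ with $0\le i<L$, let
\[
 \cost_{a,b,t}(e)=\E_{\zeta,\zeta'}\big(\Phi_{a,b}(V')-\Phi_{a,b}(V)\big)_+\le\Delta .
\]
All other edges have cost zero. At least $(1-\eta)N^2$ pairs satisfy $d_a(b,L)\ge h$. For these pairs the potential goes from $-\Delta/2$ to $\Delta/2$, so every route has total cost at least $\Delta$.

Fix $e$ and $a$, and let $b$ be uniform. With probability at least $1-2\eta$, neither $V$ nor $V'$ is near $b$. On that event we bound the rise of the potential in three cases, which depend only on $e$ and $a$.
\begin{itemize}
\item If $V'$ is near $a$, the first term rises by at most $1$ and the others do not rise.
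\item If $V$ is near $a$ and $V'$ is not, then $d_a(V)=h-1$ and $d_a(V')=h$. The rise is $c+\Psi_{\tau_{i+1}}(x_v(a),y_v(b))$. This expression is nonnegative, and its mean over all $b$ is at most $1$ by~\eqref{eq:rank} and (C1).
\item If neither is near $a$, the rise is at most $\Psi_{\tau_i}(x_v(a),y_v(b))-\Psi_{\tau_i}(x_u(a),y_u(b))$. Its positive part has mean at most $1$ by (C2).
\end{itemize}
Hence $\sum_b\cost_{a,b,t}(e)\le(1+2\eta\Delta)N$. Reversing time exchanges sources with destinations and negates the potential, because $\Psi_{\lambda-\tau}(y,x)=-\Psi_\tau(x,y)$. So the same bound holds for $\sum_a\cost_{a,b,t}(e)$.

\medskip\noindent\textbf{The demands.}
For each $e$, the demand $D(t,a,b)=r'\cost_{a,b,t}(e)/((1+2\eta\Delta)N)$ therefore has row and column sums at most $r'$. The throughput guarantee at $e$ gives
\[
 \sum_{t,a,b}\cost_{a,b,t}(e)\,R_{a,b,t}(e)\le(1+2\eta\Delta)N/r' .
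\]
Sum over the $N(T+L)$ physical edges in timeslots $0,\dots,T+L-1$, keeping only the terms with $0\le t<T$. This yields $T(1-\eta)N^2\Delta\le(T+L)(1+2\eta\Delta)N^2/r'$. Let $T\to\infty$.
\end{proof}

\subsection{Three Certificates}

Say that $x$ and $y$ \emph{conflict} if $x^{1/h}+y^{1/h}>\lambda$. All our certificates have the form
\begin{equation}\label{eq:form}
 \Psi_\tau(x,y)=\Gamma(x,y)+c\,\kappa(x,y)\big(\one[y\le(\lambda-\tau)^h]-\one[x\le\tau^h]\big).
\end{equation}
Here $\kappa$ is symmetric, takes values in $[0,1]$, and vanishes off the conflicting pairs. The function $\Gamma$ is antisymmetric, with $|\Gamma|\le c$ and $\Gamma\kappa=0$. The range, monotonicity and symmetry conditions then hold automatically. The two indicators cannot both equal $1$ on a conflicting pair, so (C1) follows from
\begin{equation}\label{eq:C1}
 \int_0^1\big(c\,\kappa(x,y)-\Gamma(x,y)\big)\,dy=c-1\qquad(x\le P).
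\end{equation}
For every real number $s$, the expectation in (C2) is at most
\begin{equation}\label{eq:C2}
 \int_0^1(\Psi_\tau(x',y)-s)_+\,dy+\int_0^1(s-\Psi_\tau(x,y))_+\,dy .
\end{equation}
For $s=0$ we call these terms the \emph{positive mass of row $x'$} and the \emph{negative mass of row $x$}. The next lemma supplies the function $\kappa$ for the first two certificates.

\begin{lem}\label{lem:band}
For every $\mu>0$ there is a symmetric $\kappa$ with values in $[0,1]$, supported on the conflicting pairs in $[0,P]^2$, such that $\int\kappa(x,y)\,dy=\min\{\mu,\phi(x)\}$ for all $x\le P$.
\end{lem}

\begin{proof}
If $\mu\ge P-w$, take the indicator of these pairs. Otherwise let $q=\omega(P-\mu)$. If $q<P-\mu$, replace $\omega$ on $[q,P-\mu]$ by its chord, which has slope $-1$. This raises $\omega$, keeps it a convex involution of $[w,P]$, and does not change $\min\{\mu,P-\omega\}$. In either case we now have $-1\le\omega'\le0$ almost everywhere on $[q,P]$. On $[0,P]^2$ put
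\[
 \kappa(x,y)=\one[y>\omega(x)]\;j(x+y-P),\qquad j(s)=\begin{cases}1&s\le q,\\1+\omega'(s)&s>q,\end{cases}
\]
using left derivatives. Rows $x\le w$ vanish. For $x>w$ the row integral is $\int_{x+\omega(x)-P}^xj(s)\,ds$, and the lower limit is at most $w\le q$ by convexity. The integral is therefore $P-\omega(x)$ if $x\le q$, and $P-\omega(x)+\int_q^x\omega'=\mu$ if $x>q$.
\end{proof}

\begin{lem}\label{lem:left}
If $2<C\le2.35$, there is a $(\lambda(r),C)$-certificate.
\end{lem}

\begin{proof}
Let $\lambda=\lambda(r)$. By~\eqref{eq:large}, $\lambda>1$ and $w\ge3-C-\frac1{2C}\ge\frac1C$. Put $\nu=1-2/C<0.15$ and $W=\min\{1,C\phi\}$. Equation~\eqref{eq:lambda} says that $\int_0^1W=C\nu$. So the function
\[
 \gamma=W/2-(c-1)=c\big(\min\{1/C,\phi\}-\nu\big)
\]
has integral zero.

We claim that $\ell=1-w$ is at least $3\nu$. Since $|\omega'|\le1/w$, we have $\phi(x)\le\min\{\ell,(x-w)/w\}$ on $[w,1]$. Hence $\nu\le\int\phi\le\ell^2(1+\ell)/2$. If $\ell<3\nu<0.45$, the right side is less than $\ell/3<\nu$, a contradiction.

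Let $\gamma_0(x)=c(\omega(x)-w)\one[x>1-\nu]$. For $x>1-\nu$, inequality~\eqref{eq:chord} gives $\omega(x)-w\le\nu$ and $\phi(x)\ge2\nu$. Also $1/C\ge2\nu$. Thus $\gamma_0\le\gamma_+$ everywhere. Define
\[
 H(x,y)=\begin{cases}
 (\gamma_+(x)-\gamma_0(x))/w&\text{if }y\le w,\\
 c&\text{if }x>1-\nu\text{ and }w<y\le\omega(x),\\
 0&\text{otherwise.}
 \end{cases}
\]
Then $H$ vanishes on conflicting pairs, and $0\le H\le c$ because $\gamma\le\frac12\le cw$. Row $x$ of $H$ integrates to $\gamma_+(x)$. A column $y>w$ integrates to $c(\omega(y)-1+\nu)_+=\gamma_-(y)$. On $[0,w]$ both the column integral and $\gamma_-$ are constant, so they agree there too, since $\int\gamma_+=\int\gamma_-$.

Take $\Gamma(x,y)=H(x,y)-H(y,x)$, and take $\kappa$ from Lemma~\ref{lem:band} with $\mu=1/C$. Then~\eqref{eq:C1} holds by the definition of $\gamma$.

For (C2), let $Q$ be the point of $[w,1]$ closest to $(\lambda-\tau)^h$. Since $\gamma_+\le\frac32-c$, every row has positive mass at most $\frac32-c+\min\{\frac12,c(Q-w)\}$. A row $x>\tau^h$ has negative mass at most $\gamma_-(x)\le c-1$. A row $x\le\tau^h$ has $\omega(x)\ge Q$, so its negative mass is at most
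\[
 \gamma_-(x)+W(x)/2=\max\{c-1,W(x)/2\}\le\max\{c-1,c(1-Q)\}.
\]
The two masses sum to at most $\frac32-c+\max\{c-\frac12,c(1-w)\}$, which equals $1$ because $cw\ge\frac12$.
\end{proof}

\begin{lem}\label{lem:right}
If $\frac{15}4\le C<4$, there is a $(\lambda(r),C)$-certificate. If $3\le C<4$, there is a $((2/3)^{1/h}\lambda(r),C)$-certificate.
\end{lem}

\begin{proof}
Let $C\ge3$, $\lambda\le1$ and $0<\delta\le1$, and put $W=\min\{\delta,C\phi\}$. We first show that a $(\lambda,C)$-certificate exists provided that
\[
 \text{(a) }cP\le1,\qquad\text{(b) }2P-\int_0^PW\le2\eps,\qquad\text{(c) }\delta\le2\eps\ \text{ or }\ \max W+\frac P{1-P}\le1 .
\]
Take $\kappa$ from Lemma~\ref{lem:band} with $\mu=\delta/C$. Put $g(x)=(c-1-W(x)/2)/(1-P)$. It lies in $[0,c]$ by $c\ge\frac32$ and (a). Let $\Gamma(y,x)=-\Gamma(x,y)=g(x)$ for $x\le P<y$, and let $\Gamma=0$ elsewhere. Then~\eqref{eq:C1} holds.

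Every row has negative mass at most $c-1=1-\eps$. By (b), a row $x'>P$ has positive mass
\[
 \int_0^Pg=\frac{P(1-\eps)-\frac12\int_0^PW}{1-P}\le\eps .
\]
A row $x'\le P$ has positive mass at most $\delta/2$, which settles (C2) if $\delta\le2\eps$. Otherwise, for $x'\le P$, use~\eqref{eq:C2} with $s=-g(x')$. The first term is at most $W(x')/2+Pg(x')$. The second is zero if $x>P$. If $x\le P$, it is at most
\[
 W(x)/2+(1-P)(g(x)-g(x'))_+=\max\{W(x),W(x')\}/2 .
\]
Since $g\le1/(1-P)$, the sum is at most $1$ by (c).

For the first assertion take $\lambda=\lambda(r)$ and $\delta=1$, so that (b) holds with equality. By~\eqref{eq:small}, $\sigma\ge2P-CP^2$. At $P=\frac15$ this bound is at least $4-C$, because $C\ge\frac{15}4$. So $P\le\frac15$, which gives (a). From $4-C\ge2P-CP^2$ we also get $\max W\le CP\le P(4-2P)/(1-P^2)\le\frac34$, which gives (c).

For the second assertion let $P_0=\lambda(r)^h$, which is at most $2\eps$ by~\eqref{eq:small}. Take $P=\frac23P_0$ and $\delta=\frac12$. Then $cP\le\frac43\eps(2-\eps)\le1$. If $\delta>2\eps$, then $P\le\frac13$, so (c) holds. Finally, for all $v\ge0$,
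\[
 \tfrac23\big(2-\min\{\tfrac12,\tfrac23v\}\big)\le2-\min\{1,v\}.
\]
Substitute $v=CP_0U(s)$, multiply by $P_0$, and integrate over $s\in[0,1]$. By~\eqref{eq:small}, the result is (b).
\end{proof}

\begin{lem}\label{lem:middle}
If $\frac94\le C\le3$, there is a $(\lambda,C)$-certificate with $\lambda\ge(2/3)^{1/h}\lambda(r)$.
\end{lem}

\begin{proof}
Let $z=6/C-2\in[0,\frac23]$ and $\lambda=z^{1/h}+(2/3)^{1/h}$. We have $z\ge\frac23(3-C)$, and $\lambda(r)\le1+(3-C)^{1/h}$ by~\eqref{eq:large}. This gives the stated bound on $\lambda$.

Let $\kappa$ be the indicator of the pairs in $(z,1]^2$ with $z+\frac23<x+y\le z+1$ or $x+y>\frac53$. These pairs conflict, since concavity gives $x^{1/h}+y^{1/h}\ge z^{1/h}+(x+y-z)^{1/h}$. Each row $x>z$ of $\kappa$ integrates to $\min\{\frac13,1-x\}+(x-\frac23)_+=\frac13$. Let $\Gamma(x,y)=\frac c3(\one[x>z]-\one[y>z])$. For every $x$, the integral in~\eqref{eq:C1} is $\frac c3(1-z)=c-1$. Positive masses are at most $\frac c3(1+z)$ and negative masses are at most $\frac c3$. These bounds sum to $\frac c3(2+z)=1$.
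\end{proof}

\subsection{Proof of the Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 2 and 3]
The hypothesis of part 2 says that $C\in[2,\frac73]\cup[\frac{15}4,4)$. Let $\lambda_0<\lambda(r)$. By continuity and Lemma~\ref{lem:left} or~\ref{lem:right}, there is a $(\lambda',C')$-certificate with $\lambda'>\lambda_0$ and $C'$ slightly larger than $C$. If $\Lopt(r,N)\le\lambda_0(h!N)^{1/h}$ for infinitely many $N$, Lemma~\ref{lem:potential} gives $1/r\ge2(h-1)+C'$, which is false. Part 3 follows in the same way, because Lemmas~\ref{lem:left}--\ref{lem:middle} together cover all $C'\in(2,4)$.
\end{proof}

\section{Upper Bound}\label{sec:upper}

We first construct the schedule, then the routing scheme, and then bound latency and throughput. The construction has integer parameters $K\ge2h$ and $n\ge1$. We will take $K$ to be a large constant and let $n$ grow.

\subsection{Connection Schedule}

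Let $\Omega$ be the set of $h$-element subsets of $\Z_K$, and let $G$ be the group of all permutations of $\Omega$.

\begin{lem}\label{lem:program}
There are $o\in\Omega$ and $\rho_{j,k}\in G$, for $1\le j\le h$ and $k\in\Z_K$, such that $\rho_{1,k_1}\cdots\rho_{h,k_h}(o)=\{k_1,\dots,k_h\}$ whenever $k_1,\dots,k_h$ are distinct.
\end{lem}

\begin{proof}
Since $K\ge2h$, for each $i\le h$ there is an injection $\iota_i$ from the $i$-element subsets of $\Z_K$ into $\Omega$. Take $\iota_h$ to be the identity and $o=\iota_0(\emptyset)$. The map $\iota_{h-j}(S)\mapsto\iota_{h-j+1}(S\cup\{k\})$, defined for $k\notin S$, is injective. Extend it to a permutation $\rho_{j,k}$.
\end{proof}

A \emph{symbol} is a pair $(g,s)\in G\times\Z_n$, and we call $s$ its \emph{digit}. There are $m=|G|n$ symbols. A node consists of $h$ symbols $(g_1,s_1),\dots,(g_h,s_h)$ and a \emph{color} $\chi\in\Omega$. Thus
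\[
 N=\binom Kh m^h .
\]
For $k\in\Z_K$, the digraph $A_k$ has an arc from this node to each node of the form
\[
 \big((g,s),\ (g_1\rho_{1,k},s_1),\ \dots,\ (g_{h-1}\rho_{h-1,k},s_{h-1});\ \ g_h\rho_{h,k}(o)\big),
\]
where the \emph{fresh} symbol $(g,s)$ is arbitrary and the last entry is the color. For nodes $u,v$ define
\[
 S(u,v)=g_1(u)^{-1}(\chi(v))\in\Omega .
\]

\begin{lem}\label{lem:schedule}
\begin{enumerate}
\item[(a)] In $A_k$, all in-degrees and out-degrees equal $m$.
\item[(b)] Let $k_1,\dots,k_h$ be distinct. The number of walks from $u$ to $v$ whose $j$th arc lies in $A_{k_j}$, for $j=1,\dots,h$, is $1$ if $S(u,v)=\{k_1,\dots,k_h\}$ and $0$ otherwise.
\item[(c)] Fix $a$ and $b$. If $u$ is a uniform node, then $S(a,u)$ and $S(u,b)$ are independent and uniform. If $u$ is a uniform out-neighbor of a fixed node in $A_k$, then $S(u,b)$ is uniform. If $u$ is a uniform in-neighbor of a fixed node in $A_k$, then $S(a,u)$ is uniform.
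\end{enumerate}
\end{lem}

\begin{proof}
(a) The head of an arc determines the first $h-1$ symbols of the tail and one value of the permutation $g_h$. This leaves $m/|\Omega|$ choices for the last symbol, and the color of the tail is free.

(b) Every such walk from $u$ ends at a node of color $g_1(u)\rho_{1,k_1}\cdots\rho_{h,k_h}(o)=g_1(u)(\{k_1,\dots,k_h\})$. The symbols of that node are the $h$ fresh symbols, multiplied by fixed permutations. So each node of this color is reached once.

(c) $S(a,u)$ depends only on $\chi(u)$, and $S(u,b)$ depends only on $g_1(u)$. A random out-neighbor has uniform $g_1$. A random in-neighbor has uniform color, by the proof of (a).
\end{proof}

Divide time into \emph{phases} of $m$ timeslots. By K\H{o}nig's theorem, the arcs of $A_k$ split into $m$ permutations. A phase whose index is $k$ modulo $K$ runs through these permutations. This defines a schedule of period $Km$. A walk that takes its arcs from increasing phases is a path in the virtual topology.

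\subsection{Oblivious Routing Scheme}

\paragraph{Short semi-paths.}
By Lemma~\ref{lem:schedule}(b), any $K$ consecutive phases contain exactly one path from $u$ to $v$ with $h$ hops in distinct phases. It uses the phases whose residues form $S(u,v)$. We call it a \emph{short} semi-path.

\paragraph{Long semi-paths.}
A \emph{long} semi-path has $h+1$ hops and needs only a few phases. We use long semi-paths only for selected pairs, so we must check that they still spread their load evenly.

\begin{lem}\label{lem:long}
Let $J\ge2$ and $h+J\le K$. Number $h+J$ consecutive phases $1,\dots,h+J$, and identify them with their residues. Let $\mathcal S\subseteq\Omega$ have density $s$ and not contain $T_0=\{1,\dots,h\}$. Using $(h+1)$-hop paths in these phases, one can send $1/N$ units from $u$ to $v$, for all pairs with $S(u,v)\in\mathcal S$, so that each edge carries at most
\[
 \frac{s+1/J}m\ \text{ in phases }1,\dots,h,\qquad\frac{s+1/J}{(J-1)m}\ \text{ in the other $J$ phases.}
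\]
For each pair, the first fresh digit of the path is uniform and independent of its other choices.
\end{lem}

\begin{proof}
Assume $s>0$. Starting at $u$, take uniformly random hops in phases $1,\dots,h$, visiting $u_1,\dots,u_h$. The permutation $g=g_1(u)^{-1}g_1(u_1)$ is uniform in $G$. For $k>h$ let $T_k=\{2,\dots,h\}\cup\{k\}$. By Lemma~\ref{lem:schedule}(b) applied at $u_1$, every out-neighbor $v$ of $u_h$ in phase $k$ has $S(u,v)=g(T_k)$. Choose $k$ uniformly among those with $g(T_k)\in\mathcal S$, and take a random hop in phase $k$. If there is no such $k$, the attempt fails.

The values $g(T_k)$ are $J$ samples without replacement. So the success probability $p$ does not depend on $u$, and $p\ge1-(1-s)^J\ge Js/(1+Js)$. Given success, $g(T_k)$ is uniform in $\mathcal S$, by symmetry under permutations of $\mathcal S$. The symbols of $v$ come from the last $h$ fresh symbols, so they are uniform and independent of $(g,k)$. Hence $v$ is uniform among the $sN$ permitted endpoints. Weighting each successful path by $s/p\le s+1/J$ times its probability gives the required flow. The first fresh digit affects neither $k$ nor $v$.

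To bound the loads, let $u$ be uniform too. By regularity, each of the first $h$ hops is uniform among the $Nm$ edges of its phase, which gives the first bound. The node $u_h$ is also uniform. For the second bound it therefore suffices to show that, given $u_h$, each $k$ is chosen with probability at most $1/(J-1)$.

The node $u_h$ reveals exactly the $h$ fresh symbols and the value $g_1(u)(T_0)$. So, given $u_h$, the permutation $g$ is uniform subject to $g(T^*)=T_0$ for a known $T^*\in\Omega$. An index with $T_k=T^*$ is never chosen, since $T_0\notin\mathcal S$. There are at least $J-1$ other indices, and by symmetry they are equally likely.
\end{proof}

\paragraph{Full paths.}
Choose integers $M,M_1,M_2$ with
\begin{equation}\label{eq:M}
 h+J\le M_i\le\min\{K,M-h-J\}\qquad(i=1,2).
\end{equation}
Requests that arrive during one phase are served in the \emph{window} formed by the next $M$ phases, which we number $1,\dots,M$. For a source $a$, a destination $b$ and a hub $u$, let $\alpha$ be the least $j$ such that the residues of phases $1,\dots,j$ cover $S(a,u)$. Let $\beta$ be the least $j$ such that the residues of phases $M-j+1,\dots,M$ cover $S(u,b)$.

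If $\alpha\le M_1$, go from $a$ to $u$ by the short semi-path in the first $\alpha$ phases. Otherwise use Lemma~\ref{lem:long} in the first $h+J$ phases, with $\mathcal S=\{\alpha>M_1\}$. If $\beta\le M_2$, go from $u$ to $b$ by the short semi-path in the last $\beta$ phases. Otherwise use Lemma~\ref{lem:long} in the last $h+J$ phases, with $\mathcal S=\{\beta>M_2\}$. In both cases $T_0\notin\mathcal S$ by~\eqref{eq:M}.

By~\eqref{eq:M} again, the two semi-paths can be concatenated unless
\[
 \alpha\le M_1,\qquad\beta\le M_2,\qquad\alpha+\beta>M .
\]
In that case we call $u$ \emph{blocked}. For a uniform hub, Lemma~\ref{lem:schedule}(c) shows that $\alpha$ and $\beta$ are independent, with
\begin{equation}\label{eq:law}
 \Pr[\alpha\le j]=\Pr[\beta\le j]=\binom jh\Big/\binom Kh\qquad(0\le j\le K).
\end{equation}
So the fraction $f$ of blocked hubs is the same for all pairs and windows. The routing scheme sends $1/((1-f)N)$ units through each unblocked hub.

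\subsection{Latency-Throughput Tradeoff}

Write $p_1=\Pr[\alpha\le M_1]$ and $p_2=\Pr[\beta\le M_2]$.

\begin{prop}\label{prop:design}
The design has maximum latency at most $\frac{M+1}{K-h+1}(h!N)^{1/h}$. It guarantees throughput $1/\Theta$, where
\[
 \Theta=2(h-1)+\frac{4-p_1-p_2+O(h/J)}{1-f}.
\]
The error term is absent if $M_1=M_2=K$.
\end{prop}

\begin{proof}
\textbf{Latency.} A request is delivered within $(M+1)m$ timeslots, and $h!N\ge((K-h+1)m)^h$.

\medskip\noindent\textbf{Throughput.}
Fix a window. We bound the flow on first semi-paths by a function $\xi_a(e)$ that does not depend on $b$, and the flow on second semi-paths by a function $\xi'_b(e)$ that does not depend on $a$. We will show that every edge $e$ in phase $i$ of the window satisfies
\begin{equation}\label{eq:theta}
 \sum_a\xi_a(e)+\sum_b\xi'_b(e)\le\theta_i/m,
\end{equation}
where the $\theta_i$ do not depend on the window and $\sum_i\theta_i=\Theta$. This suffices. At rate $r$, each node sends and receives at most $rm$ units per window, so the window puts at most $r\theta_i$ on $e$. For each $i$, the edge $e$ lies in phase $i$ of exactly one window. Its total load is thus at most $r\Theta$.

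A hub reached by a long semi-path is never blocked, so the flow on long first semi-paths does not depend on $b$. Include it in $\xi_a$. By Lemma~\ref{lem:long}, it contributes $((h+1)(1-p_1)+O(h/J))/(1-f)$ to $\sum_i\theta_i$. It contributes nothing if $M_1=K$.

Next fix phases $k_1<\dots<k_h\le M_1$, and consider the $m^h$ short semi-paths from $a$ that use them. For the last hop of each, include $1/((1-f)N)$ in $\xi_a$, whether or not its hub is blocked. For the other hops, group the semi-paths that agree in their first $h-1$ hops. The hubs of a group are the out-neighbors of one node in phase $k_h$. By Lemma~\ref{lem:schedule}(c), the blocked fraction of the group is exactly
\[
 f(k_h)=\Pr[M-k_h<\beta\le M_2],
\]
whatever $b$ is. So it is enough to include $(1-f(k_h))/((1-f)N)$ for each of the first $h-1$ hops of each semi-path.

As $a$ varies, every edge of phase $k_j$ lies on exactly $m^{h-1}$ of these semi-paths, by regularity. The sum over $a$ is therefore constant on each phase, as~\eqref{eq:theta} requires. Summed over all $k_1<\dots<k_h\le M_1$, the contribution to $\sum_i\theta_i$ is $(p_1+(h-1)(p_1-f))/(1-f)$. Long and short first semi-paths together contribute
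\[
 h-1+\frac{2-p_1+O(h/J)}{1-f}.
\]
For second semi-paths, group those that agree in their last $h-1$ hops, and use the statement about in-neighbors in Lemma~\ref{lem:schedule}(c). The same computation gives this expression with $p_2$ in place of $p_1$.
\end{proof}

\subsection{Choosing the Parameters and the Network Size}\label{sec:alln}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Let $N_0=\binom Kh|G|^h$, so that the available sizes are $N_0n^h$.

Suppose $\eps=1$. Take $M_1=M_2=K$ and $M=2K$. Then $p_1=p_2=1$ and $f=0$, so $\Theta=2h$ exactly. The latency is at most $\frac{2K+1}{K-h+1}(h!N)^{1/h}$. For each $K$, the ratio of consecutive available sizes tends to $1$. Letting $K$ grow slowly enough with $N$ gives the required sequence.

Suppose $\eps<1$, and fix $\lambda\in(\lambda(r),2]$. Let $q>0$ be the largest point of $[0,P]$ with $C\phi(q)\le1$, and let $f_\infty=\int_0^q\phi$. Then $P+q-Cf_\infty=\sigma(\lambda)>4-C$, that is,
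\[
 \frac{4-P-q}{1-f_\infty}<C .
\]
Take $J=\lfloor\sqrt K\rfloor$, $M_1=\lfloor P^{1/h}K\rfloor$, $M_2=\lfloor q^{1/h}K\rfloor$ and $M=\lfloor\lambda K\rfloor+h+J$. These satisfy~\eqref{eq:M} for large $K$. By~\eqref{eq:law}, the pair $((\alpha/K)^h,(\beta/K)^h)$ converges in distribution to a uniform point of $[0,1]^2$. So $(p_1,p_2,f)\to(P,q,f_\infty)$. For a large fixed $K$ we thus have $\Theta<1/r$, and the coefficient $\frac{M+1}{K-h+1}$ is as close to $\lambda$ as we wish.

It remains to treat an arbitrary large $N$. Take the least $n$ with $N_0n^h\ge N$. The excess $N_0n^h-N$ is at most $hN_0n^{h-1}$, which is the number of nodes whose digit sum lies in $\{1,\dots,h\}\subseteq\Z_n$. Delete $N_0n^h-N$ of these nodes. In each timeslot, complete the surviving edges to a permutation of the surviving nodes.

Blocking and the choice between short and long semi-paths do not involve digits. So on a random route, the fresh digits of all hops except the last $h$ are independent and uniform: they are the digits of the hub and the first digits of any long semi-paths. Each of the at most $2h+1$ interior nodes of the route holds at least one of these digits, so its digit sum is uniform. A route between surviving nodes therefore meets a deleted node with probability at most $(2h+1)h/n$.

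Condition each route on avoiding the deleted nodes. This multiplies loads by at most $1+O(1/n)$, which the strict inequality $\Theta<1/r$ absorbs. Since $N_0n^h=(1+o(1))N$, letting $\lambda$ decrease to $\lambda(r)$ finishes the proof.
\end{proof}

\subsection{Degree $d>1$}

In a $d$-regular design, each timeslot carries $d$ permutations, and throughput $r$ refers to row and column sums at most $dr$. Theorem~\ref{thm:main} holds for such designs with all latencies divided by $d$. This is so for any $d=o(N^{1/h})$ when $\eps<1$, and for any fixed $d$ when $\eps=1$. The upper bound in~\cite{orn} assumes $d\le N^{1/(h+1)}$.

For the lower bounds, unroll each timeslot into $d$ timeslots as in~\cite{orn}. A $d$-regular design of latency $L$ becomes a $1$-regular design of the same throughput and latency at most $d(L+1)$.

For the upper bound, take $n$ to be a multiple of $d$ and run the permutations of each phase $d$ at a time. Our routes use at most one hop per phase, so they remain valid. In Section~\ref{sec:alln}, the deleted nodes now have digit sums in $\{1,\dots,hd\}$. A route meets one with probability at most $(2h+1)hd/n=o(1)$.

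\section{Conclusion and Open Questions}

We have determined the leading constant of the optimal ORN latency on an interval around every cusp, and to within a factor $(3/2)^{1/h}$ at all other rates. Three questions remain.

\subsection{Between the cusps}
Proposition~\ref{prop:fail} shows that~\eqref{eq:lambda} does not describe the whole curve. Outside the intervals of Theorem~\ref{thm:main}, we do not know whether $\Lopt(r,N)/N^{1/h}$ converges, or whether the best certificate gives the right value.

\subsection{Network sizes}
Our phases have at least $\binom Kh!$ timeslots. Can a much smaller family of permutations replace $G$? At the cusps themselves, does the constant $2$ hold for every large $N$?

\subsection{Other guarantees}
The demands in Lemma~\ref{lem:potential} change over time. The leading constant for time-independent demands, and the one for average latency, may differ from ours.

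\appendix
\section{The formula is not exact at every rate}\label{app}

We prove Proposition~\ref{prop:fail}. When $h=1$, a long semi-path passes through one relay, and a few nodes are relays for both the source and the destination. Buying some extra direct capacity frees the edges at these nodes, which then carry additional flow in two hops.

\paragraph{Parameters.}
Here $h=1$ and $C=1/r\in(3,\frac72]$. For $1/C\le\lambda\le1$ we have $\sigma(\lambda)=\lambda+\frac1{2C}$, so $\lambda(r)=4-C-\frac1{2C}\in(\frac1C,1)$. Let $s=(\lambda(r)+1/C)/2$. Fix $\delta>0$ with $3\delta<\lambda(r)-s$ and $2C\delta<C-3$. For $\lambda$ near $\lambda(r)$ put
\[
 f=\tfrac12(2s-\lambda)^2,\qquad\mu=1-(2s+2\delta-\lambda),\qquad\Theta=\frac{4-2s+2\delta^2}{1-f+\delta^2\mu}.
\]
At $\lambda=\lambda(r)$ we have $4-2s=C(1-f)$ and $C\mu>2$, so $\Theta<C$. Fix $\lambda<\lambda(r)$ so close to $\lambda(r)$ that $\Theta<C$, $\mu>0$ and $3\delta<\lambda-s$ still hold. We construct designs with latency $\lambda N+O(1)$ and throughput $1/\Theta-o(1)$.

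\paragraph{Schedule.}
Identify the nodes with $\Z_N$, and repeat the $N$ shifts in one uniformly random order. For a request time $t$, let $N\cdot T(u,v)$ be the wait until the next edge $u\to v$. With probability tending to $1$, the following holds for all $t$, all $v_1\ne v_2$, all $v_3\ne v_4$ and all boxes in $[0,1]^4$: the fraction of nodes $u$ for which
\[
 \big(T(v_1,u),\,T(v_2,u),\,T(u,v_3),\,T(u,v_4)\big)
\]
lies in the box is within $O(N^{-1/3})$ of its volume.

Indeed, the four shifts involved are distinct for all but eight nodes $u$, so the expected count is $N$ times the volume, up to $O(1)$. A transposition of the order changes the count by at most $8$. A function of a uniform permutation of $N$ elements that changes by at most $B$ under transpositions deviates from its mean by more than $x$ with probability at most $2\exp(-x^2/(2B^2N))$~\cite{mcdiarmid}. There are only polynomially many distinct counts, so a union bound applies. Fix an order with this property. All counts below follow from it, uniformly in $a$, $b$ and $t$.

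\paragraph{Routing.}
Fix $a,b,t$. Put $\alpha(u)=T(a,u)$ and $\beta(u)=(\lambda-T(u,b))\bmod1$. The nodes $a$ and $b$ are not used as hubs or relays. Send $1/N$ units through every hub $u$, except those with $\alpha(u),\beta(u)\le s$ and $\alpha(u)+\beta(u)\ge\lambda$. The total is $1-f+o(1)$.

If $\alpha(u)\le s$, the flow reaches $u$ directly. Otherwise it is split equally among the $(\delta^2+o(1))N$ paths $a\to v\to u$ with $\alpha(v)\le\delta<T(v,u)\le2\delta$. If $\beta(u)\le s$, it continues directly to $b$. Otherwise it is split equally among the paths $u\to v\to b$ with $\beta(v)\le\delta<\lambda-T(u,v)\le2\delta$.

Call $v$ \emph{shared} if $\alpha(v),\beta(v)\le\delta$. There are $(\delta^2+o(1))N$ shared nodes. Consider the hubs with
\[
 s<\alpha(u)\le s+\delta,\qquad\beta(u)\notin[\lambda-s-\delta,\ s+\delta].
\]
Each receives $(\delta+o(1))/N$ units through shared nodes. Move this flow to the direct edge $a\to u$. It still arrives in time, because flow leaves such a hub later than time $(s+\delta)N$. Each shared node $v$ supplied $(\delta^2\mu+o(1))N$ of these hubs, so the move frees $(\mu+o(1))/N$ units on the edge $a\to v$.

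The time-reversed move involves a disjoint set of hubs and frees the same amount on $v\to b$. Now send $\mu/N$ more units along $a\to v\to b$ for every shared $v$. The total flow becomes $1-f+\delta^2\mu+o(1)$.

\paragraph{Throughput.}
The source side of this flow is at most $1+o(1)$ times the sum of the following four functions, none of which depends on $b$:
\begin{itemize}
\item $1/N$ on each edge $a\to u$ with $\alpha(u)\le s$;
\item $\delta/N$ on each edge $a\to u$ with $s<\alpha(u)\le s+\delta$;
\item $(1-s)/(\delta N)$ on each edge $a\to v$ with $\alpha(v)\le\delta$;
\item $1/(\delta N)^2$ on each edge $v\to u$ with $\alpha(v)\le\delta<T(v,u)\le2\delta$ and $\alpha(u)>s$.
\end{itemize}
Fix a physical edge and sum over all $a$ and $t$. Up to $o(1)$, the four functions contribute $s$, $\delta^2$, $1-s$ and at most $1-s$. For the last, there are $\delta N+O(1)$ relevant times $t$, each with at most $(\delta(1-s)+o(1))N$ relevant sources. The destination side contributes the same amounts.

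After each flow is scaled to one unit, a demand of rate $r$ therefore loads every edge by at most $r(\Theta+o(1))$. This is less than $1$ for large $N$, so $\Lopt(r,N)\le\lambda N+O(1)$ with $\lambda<\lambda(r)$. \qed

\end{document}
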